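# Goldstino Alignment and Bounds on Soft SUSY Breaking Terms from Magnetized D-Branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the soft terms for arbitrary supersymmetric configurations of factorizable magnetized D-branes on toroidal orientifolds, including the constraints from the $U(1)$ D-terms. The source of each D-term is a variance of the moduli F-terms. This determines the allowed goldstino directions, and one generic brane already forces universal soft terms. For D7-branes in 3-form flux we prove bounds on the scalar masses and trilinear couplings to all orders in the 2-form flux, with explicit flux ranges free of tachyons.

## 1. Introduction

In D-brane models the soft terms depend on the Kähler metrics of the matter fields and on the direction of the goldstino in the space of closed string moduli. Lüst, Reffert and Stieberger [1] computed them for an MSSM-like model with three stacks of D7-branes, one carrying 2-form $f$-flux, using the metrics of [2]. Their squark masses involve a goldstino angle and two undetermined constants $\beta,\gamma$, which left room for a split spectrum.

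Font and Ibáñez [3] recomputed this model with normalized fields and $\beta=\gamma=0$, and found no tachyons for imaginary self-dual (ISD) flux. The metrics were further determined in [4,5,6]. Corrections from dilute $f$-flux on more general 7-branes were obtained in [7]. For general toroidal configurations, soft terms have been computed in [8,9,10] and across the three-family Pati–Salam landscape in [11]. There the F-terms of the dilaton and of three geometric moduli are treated as free parameters, and the D-terms are assumed not to contribute. The spectra are generically non-universal, with universality arising for special choices [10].

These two assumptions are not independent, because the moduli shift under the $U(1)$'s of the branes. The general supergravity relations between F- and D-terms are known [13,14]. Körs and Nath [12] considered the case in which the supersymmetry conditions fix all ratios of the four moduli and align their F-terms. Scrucca [13] found situations in brane models in which the D-term contribution vanishes identically. Here we solve these relations for arbitrary brane content, and then bound the resulting soft terms.

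We use the tree-level action for factorizable bulk branes and three diagonal Kähler moduli, with no vevs for charged fields. We find:

- *Goldstino direction.* At a stationary point with vanishing D-terms, all moduli that shift under the same $U(1)$ have the same value of $F^I/(T^I+\bar T^I)$, whatever the superpotential. Every such direction occurs for some gauge invariant superpotential. A misalignment of order one requires D-terms larger than the F-term masses squared by a factor $1/g^2$, with $g$ the gauge coupling.

- *Universality.* A single brane with no vanishing flux or wrapping number aligns all four F-terms, even if it is hidden. Gauge invariance under its $U(1)$ gives only one of these three conditions. In all remaining cases the twisted soft terms follow from one function on the space of Euclidean triangles.

- *Flux-induced scalar masses.* For any two D7-branes with chiral intersections, $m^2>0$ for every mixture of $(3,0)$- and $(0,3)$-flux if both $f$-flux densities are at most $1$ in string units, or if one is at most $1/2$. For ISD flux and arbitrary $f$-flux, $-\frac1{98}<m^2/m_{3/2}^2<\frac12$. Tachyons do occur when both branes are strongly magnetized.

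Section 2 sets up the effective action. Section 3 determines the goldstino direction and section 4 the soft terms. Section 5 treats 3-form fluxes and section 6 concludes. The inequalities are proved in appendix A.

## 2. Effective action for D-branes with $f$-flux

### 2.1. Closed string sector

We consider type IIB orientifolds of $T^2\times T^2\times T^2$ and its orbifolds with O3/O7-planes. The results carry over to the mirror D6-brane models. We set $M_{\rm Planck}=1$ and write $T^0=S$, $t_I=T^I+\bar T^I$ for $I=0,\dots,3$, and $u_j=U^j+\bar U^j$. The Kähler potential and the areas of the tori in string units are

$$
\hat K=-\sum_I\ln t_I-\sum_j\ln u_j,\qquad v_j=\Big(\frac{t_kt_l}{t_0t_j}\Big)^{1/2}, \tag{2.1}
$$

where $(j,k,l)$ is a permutation of $(1,2,3)$. The superpotential $W(T,U)$ is arbitrary, with its phase chosen so that $e^{\hat K/2}W=m_{3/2}$ at the point considered. We define

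$$
\mu_I=\frac{F^I}{t_I},\qquad \bar\mu_I=m_{3/2}+e_I,\qquad e_I=-e^{\hat K/2}\,t_I\,\partial_IW . \tag{2.2}
$$

Then $V_F=\sum_I|\mu_I|^2+\sum_j|F^{U^j}/u_j|^2-3m_{3/2}^2$.

### 2.2. Magnetized branes and their $U(1)$'s

A stack $a$ has flux numbers $n^j$, wrapping numbers $m^j$ and angles $\varphi^j=\arg(n^j+im^jv_j)$. We introduce

$$
\begin{aligned}
p_a&=(n^1n^2n^3,\ -n^1m^2m^3,\ -m^1n^2m^3,\ -m^1m^2n^3),\\
q_a&=(-m^1m^2m^3,\ m^1n^2n^3,\ n^1m^2n^3,\ n^1n^2m^3).
\end{aligned} \tag{2.3}
$$

The supersymmetry condition $\sum_j\varphi^j=0 \bmod 2\pi$ is equivalent to

$$
\sum_I q_a^I/t_I=0,\qquad \sum_I p_{aI}t_I>0 . \tag{2.4}
$$

We assume that these conditions have a common solution, and call the set of solutions the supersymmetric locus.

The couplings of the stack are as follows [15]. Its gauge kinetic function is $f_a\propto\sum_Ip_{aI}T^I$. Its $U(1)$ acts by $\delta T^I=i\epsilon k_a^I$, where $k_a$ is a non-zero constant times $q_a$, and $W$ must be invariant. The D-term potential is

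$$
V_D=\frac12\sum_a\xi_aD_a,\qquad D_a=\frac{\xi_a}{{\rm Re}f_a},\qquad \xi_a=\sum_I\xi_{aI},\qquad \xi_{aI}=\frac{k_a^I}{t_I}. \tag{2.5}
$$

Each of the six numbers $n^j,m^j$ occurs in a different pair of components of $q_a$. This gives three types of branes, familiar from model scans [16].

*Type A.* None of the six numbers vanishes. Then $\prod_Iq_a^I=-\prod_j(n^jm^j)^2<0$, so three components of $q_a$ have one sign and the fourth has the other.

*Type B.* Exactly one vanishes. Then $q_a$ has two non-zero components, of opposite sign by (2.4). The vector $p_a$ is supported on the other two indices. The product of its two components is minus that of the two components of $q_a$, so both are positive. Magnetized D7-branes are of this type.

*Type C.* At least two vanish. Then at most one component of $q_a$ is non-zero, so $q_a=0$ by (2.4). These are D3-branes and unmagnetized D7-branes.

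Hence **if $q_a\neq0$, there is an index $*$ such that all other non-zero components of $q_a$ have the sign opposite to $q_a^*$.**

We link two indices $I,J$ if $q_a^Iq_a^J\ne0$ for some stack. The connected components of $\{0,1,2,3\}$ will be called *blocks*.

### 2.3. Matter metrics

In an $N=1$ sector the relative angles $(\varphi_b^j-\varphi_a^j)/\pi$, reduced to $(0,1)$, sum to $1$ or $2$. Exchanging $a$ and $b$ if necessary, we obtain $\theta^j\in(0,1)$ with $\sum_j\theta^j=1$. Orientifold images count as stacks. Up to a factor depending only on the $u_j$, the twisted metrics are [2,4,5]

$$
Z=(t_0t_1t_2t_3)^{-1/4}\,e^{\Lambda/2},\qquad
\Lambda=\begin{cases}\displaystyle\sum_j\ln\frac{\Gamma(\theta^j)}{\Gamma(1-\theta^j)}, & N=1,\\[3mm]
\ln\big[(n^j)^2/v_j+(m^j)^2v_j\big], & N=2,\end{cases} \tag{2.6}
$$

where in the $N=2$ case the branes are parallel on the torus $j$.

The ansatz of [1] allows for a further factor of the form $\prod_jv_j^{-\beta-\gamma\theta^j}$, and [1,3,8–11] keep a factor $\prod_ju_j^{\zeta\theta^j}$. Dualities exclude both. A duality acts holomorphically on the chiral fields, so it can change $\ln Z$ only by a pluriharmonic function.

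The change of lattice basis $U^j\to-1/U^j$ produces a term $\zeta\theta^j(t)\ln|U^j|^2$, so $\zeta=0$. T-duality on the tori $k,l$ inverts $v_k,v_l$ and preserves the $\theta^j$. It permutes the moduli,

$$
t_0\leftrightarrow t_j,\qquad t_k\leftrightarrow t_l, \tag{2.7}
$$

and produces a term $\sum_{i=k,l}(\beta+\gamma\theta^i)\ln v_i$. A pluriharmonic function of the $t_I$ alone is affine, and this one is scale invariant, so it must be constant. In the model of [1], $v_1$ and $v_2$ are independent, $\theta^1=\frac12$, and $\theta^2$ varies with $v_2$. Taking $(k,l)=(1,2)$ gives $\beta=\gamma=0$, as also argued by other means in [5].

For $F^{U^j}=0$ and $D_a=0$ the soft terms of the normalized fields are [17]

$$
\begin{aligned}
M_a&=\frac{F^I\partial_If_a}{2\,{\rm Re}f_a},\qquad
A=F^I\partial_I\big(\hat K-\ln Z_1Z_2Z_3\big),\\
m^2&=m_{3/2}^2+V_F-F^I\bar F^{\bar J}\partial_I\partial_{\bar J}\ln Z .
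\end{aligned} \tag{2.8}
$$

Here we used that the perturbative holomorphic Yukawa couplings do not depend on the $T^I$.

## 3. D-terms and the goldstino direction

In this section the $F^{U^j}$ are arbitrary.

### 3.1. An exact identity

Gauge invariance, $k_a^I\partial_IW=0$, reads

$$
\sum_I\xi_{aI}\,e_I=0 . \tag{3.1}
$$

Now vary the scalar partner of the massive vector, $\delta t_I=k_a^I$. By holomorphy, $W$ and its derivatives do not change, while $\delta\hat K=-\xi_a$. Therefore $\delta m_{3/2}=-\frac12\xi_am_{3/2}$ and $\delta e_I=(\xi_{aI}-\frac12\xi_a)e_I$, and $F^{U^j}$ scales like $m_{3/2}$. Using (3.1) we find

$$
\begin{aligned}
\delta V_F&=-\xi_aV_F+2\sum_I\xi_{aI}|e_I|^2,\\
\delta V_D&=-\sum_b\mathcal M_{ab}D_b-\frac12\sum_bc_{ab}D_b^2 ,
\end{aligned} \tag{3.2}
$$

with $\mathcal M_{ab}=\sum_I\xi_{aI}\xi_{bI}$ and constants $c_{ab}=\delta\,{\rm Re}f_b$. So far these are the general relations of [13,14] for the Kähler potential (2.1).

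By (3.1), $\sum_I\xi_{aI}|e_I|^2=\sum_I\xi_{aI}|e_I-e_*|^2-\xi_a|e_*|^2$. Stationarity along $k_a$ is therefore equivalent to

$$
2\sum_{I\neq *}\xi_{aI}\,|\mu_I-\mu_*|^2=\sum_b\mathcal M_{ab}D_b+\xi_a\big(V_F+2|e_*|^2\big)+\frac12\sum_bc_{ab}D_b^2 . \tag{3.3}
$$

By section 2.2, all terms on the left have the same sign, so they cannot cancel. On the supersymmetric locus the numbers $w_I=-\xi_{aI}/\xi_{a*}$, $I\ne*$, form a probability distribution. Eq. (3.1) says that $\mu_*$ is the mean of the other $\mu_I$, and the left side of (3.3) is $-2\xi_{a*}$ times their variance.

### 3.2. Vanishing D-terms

If all $D_a$ vanish, so does the right side of (3.3). We conclude that

$$
\mu_I=\mu_J\quad\text{whenever $I$ and $J$ lie in the same block.} \tag{3.4}
$$

Only stationarity along the heavy directions $k_a$ was used, so the light moduli need not be stabilized.

Conversely, take a point $T_{(0)}$ of the supersymmetric locus, any $m_{3/2}$, and any $\mu_I$ obeying (3.4). They are reproduced by

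$$
W=e^{-\hat K/2}\Big[m_{3/2}-\sum_I\frac{\bar\mu_I-m_{3/2}}{t_I}\,\big(T^I-T^I_{(0)}\big)\Big], \tag{3.5}
$$

with $\hat K$ and $t_I$ evaluated at that point. A term linear in the $U^j$ sets $F^{U^j}$ at will. This $W$ is gauge invariant, since $k_a^I\partial_IW\propto(\bar\mu_*-m_{3/2})\,\xi_a=0$, and it satisfies (3.3).

The point can also be made stationary in all directions. Adding a quadratic term with $W_{MN}k_a^N=0$ changes $\partial_MV$ by $-e^{\hat K/2}W_{MN}F^N$. A non-zero $F$ is orthogonal to the $k_a$ and so does not lie in their span. Such a term can therefore cancel any gradient that annihilates the $k_a$. Thus (3.4) is the complete constraint from gauge invariance and stationarity.

### 3.3. Non-vanishing D-terms

Write $t_I=\hat t_I/g^2$ and let $g\to0$, with $\hat t$ in a compact set on which all ${\rm Re}f_a>0$. Let $m_0$ bound $m_{3/2}$ and the normalized F-terms, and put $D=\max_a|D_a|$. We assume that $m_0$ is below the vector masses, $m_0^2\lesssim g^6$, and that $D$ is below the string scale, $D\lesssim g^4$.

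The non-zero $\xi_{aI}$ are of order $g^2$, and each term on the right of (3.3) is $O(g^4D)$. Hence, within a block,

$$
|\mu_I-\mu_J|^2\le C\,g^2D , \tag{3.6}
$$

where $C$ depends only on the branes and the compact set. A misalignment of order $m_0$ thus requires $D\gtrsim m_0^2/g^2$. Enhancements of this kind are familiar from anomalous $U(1)$'s [14]. The content of (3.6) is that no misaligned direction escapes it.

A chiral scalar with charges $Q^a$ has mass squared $\sum_aQ^aD_a+O(m_0^2)+O(g^2D)$. Suppose that the charge vectors positively span the space of $U(1)$ charges. Then the first term is below $-cD$ for some field, with a fixed $c>0$. Absence of tachyons therefore implies $D=O(m_0^2)$, and (3.4) holds up to $O(g\,m_0)$. The formulae of section 4 then hold up to corrections of order $g$, in units of $m_0$, and a shift $\sum_aQ^aD_a$ of $m^2$. This shift cancels in the sum over the three fields of a Yukawa coupling.

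### 3.4. Concrete examples

*(i)* The local model of [1] has one magnetized stack, with $(n^j,m^j)=(1,0)(3,1)(3,-1)$ and $q=(0,0,3,-3)$. The only condition is $\mu_2=\mu_3$.

*(ii)* Its hidden sector must satisfy $N_{\rm flux}+2\sum_bN_b\,p_{b0}=-40$ [1]. For $N_{\rm flux}\geq0$ some $p_{b0}$ is negative, so every factorizable completion contains a type A brane. There is then a single block. For instance, the hidden brane $(-2,1)(-3,1)(-4,1)$ of [18] has $q=(-1,12,8,6)$. Gauge invariance under its $U(1)$ and the visible one would leave two free complex F-terms, while (3.4) leaves one. In the notation of [1] the goldstino angle is fixed to $\theta_g=\pi/6$.

*(iii)* In the Pati–Salam model of [9,10] the three vectors $q_a$ have supports $\{0,1\}$, $\{1,3\}$ and $\{0,2\}$, so there is again one block. The chiral spectrum contains fields of charge $+1$ and $-1$ under each $U(1)$ separately, so section 3.3 applies. Without charged vevs, the misaligned directions studied for this model lead to tachyons at weak coupling.

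## 4. Structure of the soft terms

From now on $D_a=0$ and $F^{U^j}=0$. The derivatives in (2.8) equal $\partial_\epsilon$ and $\partial_\epsilon\partial_{\bar\epsilon}$ at $\epsilon=0$ along

$$
t_I(\epsilon)=t_I\,(1+\epsilon\mu_I+\bar\epsilon\bar\mu_I). \tag{4.1}
$$

By (3.4) each block is rescaled as a whole. The deformation therefore stays on the supersymmetric locus, and no continuation of (2.6) away from it is needed.

### 4.1. Reduction to a triangle

We show that along (4.1) the function $\Lambda$ of any sector depends on a single variable $\tau=\ln v_j$. This is clear for $N=2$ sectors. If the model contains a type A brane, all $v_j$ and hence $\Lambda$ are constant.

Consider an $N=1$ sector $ab$ in a model without type A branes. Two type C branes preserve at least $N=2$, so we may take $a$ of type B. If $p_a$ and $p_b$ have a common non-zero component, we move it to $I=0$ by (2.7). Otherwise we move any non-zero component of $p_a$ there. After relabelling the tori, $a$ is a D7-brane transverse to the first torus, with angles $(0,\varphi_a,-\varphi_a)$ mod $\pi$. The ratio $v_2/v_3$ is fixed. Two possibilities remain.

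First, $b$ may be of type B with $n_b^1=0$. Then $\mu_0=\mu_1$ and $\mu_2=\mu_3$. The areas $v_2,v_3$ and all angles are constant, and so is $\Lambda$.

Second, $b$ may be a D7-brane transverse to another torus, say the second, with angles $(\varphi_b,0,-\varphi_b)$. The relative angles are $(\varphi_b,-\varphi_a,\varphi_a-\varphi_b)$. Hence the $\pi\theta^j$ are the angles $x,y,z$ of a triangle, with $x=\pm\varphi_a$ and $y=\mp\varphi_b$ mod $\pi$. If $b$ is magnetized, $v_1/v_3$ is fixed as well. If it is not, $y=\pi/2$. In both cases, with a dot for $d/d\tau$ and $\tau=\ln v_2$,

$$
\begin{aligned}
&\Lambda=\sum_{w=x,y,z}\ln\frac{\Gamma(w/\pi)}{\Gamma(1-w/\pi)},\\
&\dot x=\sin x\cos x,\qquad \dot y=\sin y\cos y,\qquad z=\pi-x-y .
\end{aligned} \tag{4.2}
$$

The $f$-flux densities of the two branes in string units are $|\tilde f_a|=|\cot x|$ and $|\tilde f_b|=|\cot y|$.

### 4.2. General formulae

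For a sector with $\tau=\ln v_j$ we define

$$
\Delta=\mu_k+\mu_l-\mu_0-\mu_j,\qquad \tilde\Delta=|\mu_k|^2+|\mu_l|^2-|\mu_0|^2-|\mu_j|^2 .
$$

Then $\partial_\epsilon\tau=\Delta/2$ and $\partial_\epsilon\partial_{\bar\epsilon}\tau=-\tilde\Delta/2$, and (2.8) gives the following.

*(i) Scalar mass terms*

$$
m^2=m_{3/2}^2+V_F-\frac14\sum_I|\mu_I|^2+\frac14\dot\Lambda\,\tilde\Delta-\frac18\ddot\Lambda\,|\Delta|^2 . \tag{4.3}
$$

*(ii) Trilinear couplings*

$$
A=-\frac14\sum_I\mu_I-\frac14\sum_{\alpha=1}^3\dot\Lambda_\alpha\Delta_\alpha . \tag{4.4}
$$

*(iii) Gaugino masses*

$$
M_a=\frac{\sum_Ip_{aI}t_I\mu_I}{\sum_Ip_{aI}t_I}. \tag{4.5}
$$

If there is a single block, then $\mu_I=\mu$ and $\Delta=\tilde\Delta=0$. A vanishing vacuum energy means $4|\mu|^2=3m_{3/2}^2$, and we obtain

$$
M_a=-A=\mu,\qquad |\mu|=\frac{\sqrt3}{2}\,m_{3/2},\qquad m^2=\frac14\,m_{3/2}^2 \tag{4.6}
$$

for all gauge groups and all twisted fields. This is the pattern which appeared as a special choice in [10]. It is the only possibility as soon as one type A brane is present, or the type B branes link all four indices.

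## 5. Three-form fluxes: bounds on the soft terms

For $H_3\neq0$ the flux superpotential depends on $S$. Gauge invariance then requires $q_a^0=0$, which is the Freed–Witten condition [15,19] and leaves D3- and D7-branes. This section thus concerns D7-brane sectors whose global completion does not gauge the shift of $S$.

As in [1] we turn on $(3,0)$- and $(0,3)$-flux. Then $\mu_1=\mu_2=\mu_3\equiv\mu_T=m_{3/2}$ is proportional to the $(0,3)$-component and $\mu_S\equiv\mu_0$ to the $(3,0)$-component. Condition (3.4) holds, and $V_F=|\mu_S|^2$. We introduce

$$
\nu=\frac{1+\dot\Lambda}{4},\qquad \lambda=\nu(1-\nu)-\frac{\ddot\Lambda}{8}. \tag{5.1}
$$

Eqs. (4.3)–(4.5) become

$$
\begin{aligned}
m^2&=\big|(1-\nu)\mu_S+\nu\mu_T\big|^2+\lambda\,|\mu_T-\mu_S|^2,\\
A&=-\mu_S-(\nu_1+\nu_2+\nu_3)(\mu_T-\mu_S),\\
M_a&=\mu_S\cos^2\varphi_a+\mu_T\sin^2\varphi_a .
\end{aligned} \tag{5.2}
$$

In an $N=2$ sector, (2.6) gives $\nu=\frac12\sin^2\varphi^j$ and $\lambda=\nu^2$. For $N=1$ sectors we prove in appendix A that, for all values of the $f$-fluxes,

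$$
0<\nu<\frac12,\qquad -\frac1{98}<\lambda<\nu(1-\nu), \tag{5.3}
$$

and that

$$
\lambda>0\quad\text{if}\quad \max\big(|\tilde f_a|,|\tilde f_b|\big)\le1\quad\text{or}\quad\min\big(|\tilde f_a|,|\tilde f_b|\big)\le\tfrac12 . \tag{5.4}
$$

*(i) Absence of tachyons.* Under (5.4), $m^2>0$ for every goldstino angle and every relative phase of the fluxes. For $\mu_S\ne0$ this statement includes the flux contribution $V_F$, as in [1].

*(ii) ISD flux.* For $\mu_S=0$ we have $m^2=(\nu^2+\lambda)\,m_{3/2}^2$, so

$$
-\frac1{98}<\frac{m^2}{m_{3/2}^2}<\nu<\frac12,\qquad |A|=(\nu_1+\nu_2+\nu_3)\,m_{3/2}\le\frac32\,m_{3/2}. \tag{5.5}
$$

The constants $\frac12$ and $\frac32$ are optimal, since they are approached for dilute $f$-flux. If the $N=1$ sectors in a Yukawa coupling obey (5.4), the Cauchy–Schwarz inequality gives

$$
|A|^2\le3\,m_{3/2}^2\sum_\alpha\nu_\alpha^2\le3\,(m_1^2+m_2^2+m_3^2). \tag{5.6}
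$$

The standard condition against charge and colour breaking along this direction [20] is therefore automatically met at the string scale.

*(iii) Strong $f$-flux.* Some restriction like (5.4) is necessary. Let $x,y$ be small and put $X=\tan x$, $Y=\tan y$, so that $\dot X=X$ and $\dot Y=Y$. We use

$$
\ln\frac{\Gamma(\theta)}{\Gamma(1-\theta)}=-\ln\theta-2\gamma_E\theta-\tfrac23\zeta(3)\theta^3+O(\theta^5)
$$

and find

$$
\Lambda=\ln\frac{\pi(X+Y)}{XY}+\frac{XY}3+\frac{2\zeta(3)}{\pi^3}XY(X+Y)+\dots
$$

The remainder is analytic, starts at fourth order, and vanishes for $XY=0$. The quadratic term drops out of $\nu^2+\lambda=\nu-\ddot\Lambda/8$. For ISD flux this leaves

$$
\frac{m^2}{m_{3/2}^2}=-\frac{3\,\zeta(3)}{4\pi^3}\,XY(X+Y)\,\big[1+O(X+Y)\big]<0 . \tag{5.7}
$$

A local example is the pair $(1,0)(N,1)(N,-1)$ and $(N,-1)(1,0)(N,1)$ with equal areas $v\ll N$, for which $X=Y=v/N$.

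*(iv) The MSSM model of [1].* Both the left- and the right-handed squarks and sleptons have $(x,y,z)=(\frac\pi2-\pi\delta,\frac\pi2,\pi\delta)$, with $\tan\pi\delta=3/v_2$. The reflection formula for the digamma function $\psi$ gives

$$
\nu=\frac{\sin2\pi\delta}{4\pi}\Big[\psi\big(\tfrac12+\delta\big)-\psi(\delta)\Big], \tag{5.8}
$$

and (5.2) agrees with the result of [3] at $u_2=u_3$. The Higgs fields have $m_H^2=\frac12(|\mu_S|^2+|\mu_T|^2)$. One brane in each squark sector is unmagnetized, so (5.4) holds. By (5.3), $m^2\le(1-\nu)|\mu_S|^2+\nu|\mu_T|^2$. Hence, for every volume and every non-zero flux,

$$
0<m_{\tilde q}^2<2\,m_H^2,\qquad\text{and}\qquad m_{\tilde q}^2<m_H^2\ \text{ for ISD flux}. \tag{5.9}
$$

The ratio $m_{\tilde q}/m_H$ tends to $1$ at large volume, so the splitting contemplated in [1] does not occur.

## 6. Concluding remarks

In toroidal brane models the goldstino direction is constrained by the pattern of zeros among the flux and wrapping numbers. The constraint is stronger than gauge invariance because the source of each D-term has a definite sign. Non-universal F-term contributions survive only if all branes are of types B and C and do not link all four moduli. For D7-branes in 3-form flux, the twisted soft terms obey (5.3)–(5.6) with no expansion in the $f$-flux.

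These results have definite limits. Large vevs of charged fields can compensate the Fayet–Iliopoulos terms and relax (3.4), and must then be included in the soft terms as in [13]. An uplifting sector that couples directly to the $t_I$ adds a source to (3.3). Loop corrections to $\hat K$ can induce D-terms of order $m_{3/2}^2$, which shift individual masses in proportion to their charges. Finally, we do not claim that the constant $-\frac1{98}$ or the ranges in (5.4) are optimal.

## Appendix A. Estimates for the twisted metric

We write $s_w=\sin w$ and $c_w=\cos w$ for $w=x,y,z$, and $P=s_x+s_y+s_z\le\frac{3\sqrt3}{2}$. The $s_w$ are proportional to the sides of the triangle, so they obey the triangle inequalities.

### A.1. Splitting off the perimeter

Define $\Phi$ on $[0,\pi]$ by

$$
\ln\frac{\Gamma(w/\pi)}{\Gamma(1-w/\pi)}=\ln\cot\frac w2+\Phi(w).
$$

Then $\Lambda=\Lambda_0+\Lambda_1$, with $\Lambda_0=\sum_w\ln\cot\frac w2$ and $\Lambda_1=\sum_w\Phi(w)$.

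The first part is $\Lambda_0=\ln[(\text{perimeter})^2/(4\,\text{area})]$. The flow (4.2) keeps the side opposite to $z$ fixed and stretches the perpendicular direction by $e^\tau$. A side $\ell$ at inclination $w$ to the fixed one obeys $\dot\ell/\ell=s_w^2$ and $\ddot\ell/\ell=2s_w^2-s_w^4$. Therefore

$$
\dot\Lambda_0=2\sigma_1-1,\qquad \ddot\Lambda_0=2\,(2\sigma_1-\sigma_2-\sigma_1^2), \tag{A.1}
$$

where

$$
\sigma_1=\frac{s_xs_y(s_x+s_y)}{P},\qquad \sigma_2=\frac{s_xs_y(s_x^3+s_y^3)}{P}.
$$

From $s_w\le1$ and the triangle inequalities,

$$
\sigma_2\le\sigma_1,\qquad \tfrac12s_xs_y<\sigma_1<\tfrac12s_x(1+s_x),\qquad 1-\sigma_1\ge s_z/P, \tag{A.2}
$$

and likewise with $x\leftrightarrow y$.

The partial fraction expansions of $\psi'$ and $1/\sin$ give

$$
\Phi''(w)=2\sum_{n\ge1}\Big[\frac1{((2n-1)\pi+w)^2}-\frac1{(2n\pi-w)^2}\Big].
$$

Thus $\Phi''$ is odd about $\pi/2$, with $\Phi''(0)=\frac16$. The function $-\Phi'''$ is positive, convex and even about $\pi/2$, with maximum $4\zeta(3)/\pi^3<0.156$. We need two consequences.

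First, $\Phi''$ is convex on $[0,\frac\pi2]$, so there $0\le\Phi''\le\frac16(1-\frac{2w}\pi)\le\frac16c_w$. Hence $\rho_w\equiv\Phi'(w)$ is a non-decreasing function of $s_w$ with slope at most $\frac16$. For all permutations of the angles,

$$
|\Phi''(w)|\le\frac{|c_w|}6,\qquad |\rho_x-\rho_z|\le\frac{|s_x-s_z|}6\le\frac{s_y}6, \tag{A.3}
$$

and $\Phi''(w)$ has the sign of $c_w$.

Second, again for all permutations,

$$
\Phi''(x)+\Phi''(z)\ge0,\qquad\text{and}\qquad \Phi''(x)+\Phi''(z)\le\frac{s_y}5\ \text{ if }y\le\frac\pi2 . \tag{A.4}
$$

Indeed, the sum equals $-\int_x^{x+y}\Phi'''$. At fixed $y$ this is convex and symmetric in $x\in[0,\pi-y]$, so it is largest at $x=0$. For $y\le\frac\pi2$ it is therefore at most $\min(\frac16,\,0.156\,y)$. The first entry suffices if $s_y\ge\frac56$. Otherwise $y<\frac\pi3$, so $y<1.21\,s_y$ and the second suffices.

### A.2. The bounds on $\nu$

Using $\dot z=-\dot x-\dot y=-s_z\cos(x-y)$, we have

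$$
\dot\Lambda_1=\dot x(\rho_x-\rho_z)+\dot y(\rho_y-\rho_z)=\dot x(\rho_x-\rho_y)-\dot z(\rho_y-\rho_z).
$$

With (A.2) and (A.3), the two forms give respectively

$$
|\dot\Lambda_1|\le\tfrac13s_xs_y<\tfrac23\sigma_1,\qquad |\dot\Lambda_1|\le\tfrac14s_z<\tfrac34(1-\sigma_1). \tag{A.5}
$$

Since $\nu=\frac12\sigma_1+\frac14\dot\Lambda_1$, it follows that $0<\nu<\frac12$.

### A.3. The upper bound on $\lambda$

We must show that $\ddot\Lambda>0$. By (A.1) and (A.2), $\ddot\Lambda_0\ge2\sigma_1(1-\sigma_1)$. The remainder is

$$
\ddot\Lambda_1=\ddot x(\rho_x-\rho_z)+\ddot y(\rho_y-\rho_z)+R,
$$

where $\ddot x=\dot x(1-2s_x^2)=\frac14\sin4x$, similarly for $y$, and

$$
R=\sum_w\dot w^2\Phi''(w)=\dot x^2[\Phi''(x)+\Phi''(z)]+\dot y^2[\Phi''(y)+\Phi''(z)]+2\dot x\dot y\,\Phi''(z). \tag{A.6}
$$

From (A.2)–(A.4),

$$
\ddot\Lambda_1\ge-\tfrac23s_xs_y>-\tfrac43\sigma_1 . \tag{A.7}
$$

We can also regroup the terms as

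$$
\begin{aligned}
\ddot\Lambda_1={}&\ddot x(\rho_x-\rho_y)+(\ddot x+\ddot y)(\rho_y-\rho_z)+\dot x^2[\Phi''(x)+\Phi''(y)]\\
&+(\dot y^2-\dot x^2)\Phi''(y)+\dot z^2\Phi''(z).
\end{aligned}
$$

Here $|\ddot x+\ddot y|\le s_z|c_z|$, $|\dot y^2-\dot x^2|\le s_z$ and $|\dot z|\le s_z$. The five terms are thus at least $-\frac{s_z}{24}$, $-\frac{s_z|c_z|}6$, $0$, $-\frac{s_z}6$ and $-\frac{s_z}{12}$. Summing them,

$$
\ddot\Lambda_1\ge-\min\big(\tfrac38,\ \tfrac{11}{24}s_z\big). \tag{A.8}
$$

There are three ranges of $\sigma_1$:

- For $\sigma_1\le\frac13$, (A.7) gives $\ddot\Lambda>2\sigma_1(\frac13-\sigma_1)\ge0$.
- For $\frac13\le\sigma_1\le\frac23$, we have $\ddot\Lambda_0\ge\frac49>\frac38$, and (A.8) applies.
- For $\sigma_1\ge\frac23$, we have $\ddot\Lambda_0\ge\frac{4s_z}{3P}>\frac12s_z>\frac{11}{24}s_z$, and (A.8) applies.

So $\ddot\Lambda>0$ throughout, which is $\lambda<\nu(1-\nu)$.

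### A.4. The lower bound on $\lambda$

Inserting (A.1) into (5.1) gives

$$
8\lambda=2\sigma_2+E_x+E_y-R,\qquad E_w=\dot w\,(1+2s_w^2-\eta)(\rho_w-\rho_z), \tag{A.9}
$$

with $\eta=2\sigma_1+\frac12\dot\Lambda_1$. By (A.2) and (A.5), $0<\eta<\frac76s_w(1+s_w)<1+2s_w^2$ for $w=x,y$. The middle factor of $E_w$ therefore lies between $0$ and $1+2s_w^2$. We claim that

$$
E_x+E_y-R>-\tfrac47\,s_xs_y . \tag{A.10}
$$

The proof uses the elementary bounds

$$
c_w^2(1+2s_w^2)\le\tfrac98,\qquad |c_w|(1+2s_w^2)\le\sqrt2,\qquad \tfrac15s_wc_w^2<0.077,\qquad c_xc_yc_z\le\tfrac18 .
$$

*(i) Both $x,y\le\frac\pi2$.* Here $s_z-s_x\le c_xs_y$, so

$$
E_x\ge-\tfrac16c_x^2(1+2s_x^2)\,s_xs_y\ge-\tfrac3{16}s_xs_y,
$$

and likewise for $E_y$. By (A.3), (A.4) and (A.6), $R\le(2\cdot0.077+\frac1{24})s_xs_y$. The total coefficient is $\frac38+0.154+\frac1{24}<0.571<\frac47$.

*(ii) One of them is obtuse, say $y$.* Then $x,z$ are acute, $s_x,s_z<s_y$, and $\dot y<0$. We have

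$$
\begin{aligned}
E_x&\ge-\tfrac{\sqrt2}6\,s_x(s_y-s_x),\qquad |E_y|\le\tfrac16|c_y|(1+2s_y^2)\,s_xs_y,\\
R&\le\tfrac16s_x^2+0.077\,s_xs_y+\dot x(\dot x+2\dot y)\,\Phi''(z).
\end{aligned}
$$

If $\dot x+2\dot y\le0$, the last term is not positive. The total coefficient is then at most $\frac{\sqrt2}3+0.077<0.549$.

If $\dot x+2\dot y>0$, then $\sin2(\pi-y)<\frac12\sin2x$. Since $\pi-y>x$, this forces $\pi-y>\frac{5\pi}{12}$. Hence $|c_y|<0.26$ and $|E_y|\le0.13\,s_xs_y$. The last term of $R$ is at most $\frac16s_x^2$, and $E_x-\frac13s_x^2\ge-\frac13s_xs_y$. The total coefficient is at most $\frac13+0.13+0.077<0.541$.

This proves (A.10). Together with (A.9) it gives

$$
\lambda>\frac{s_xs_y}8\Big[\frac{2(s_x+s_y)}P\,\big(s_x^2-s_xs_y+s_y^2\big)-\frac47\Big]. \tag{A.11}
$$

The factor $2(s_x+s_y)/P$ exceeds $1$. The quadratic form is at least $s_xs_y$, and also at least $\frac34\max(s_x^2,s_y^2)$. Since $s_x^2=1/(1+\tilde f_a^2)$ and $s_y^2=1/(1+\tilde f_b^2)$, we obtain:

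- For all fluxes, $\lambda>\frac18s_xs_y(s_xs_y-\frac47)\ge-\frac1{98}$.
- If one density is at most $\frac12$, the quadratic form is at least $\frac35>\frac47$, so $\lambda>0$.
- If both densities are at most $1$, then $s_x,s_y\ge1/\sqrt2$. The first term in the bracket is at least $\frac{2\sqrt2}{1+\sqrt2}\cdot\frac12=2-\sqrt2>\frac47$, so $\lambda>0$.

This completes the proof of (5.3) and (5.4).
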